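% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\baselineskip 15pt
\def\Aut{{\rm Aut}}\def\Out{{\rm Out}}\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}\def\Res{{\rm Res}}
\def\fp{{\bf F}_p}\def\Z{{\bf Z}}
\def\C{{\cal C}}\def\E{{\cal E}}\def\F{{\cal F}}\def\G{{\cal G}}
\def\L{{\cal L}}\def\O{{\cal O}}\def\S{{\cal S}}
\def\qed{\quad\hbox{\vrule width5pt height6pt}\medskip}

\centerline{\bf ON GROUPS WHOSE COHOMOLOGY IS}
\centerline{\bf A RING OF STABLE ELEMENTS}
\bigskip

{\narrower\noindent{\bf Abstract.}
We show that every saturated fusion system is realised by a virtually
special group whose mod-$p$ cohomology is exactly the ring of stable
elements. The group acts properly and cocompactly on a CAT(0) cube
complex, of dimension at most the length of the longest chain of
centric radical subgroups. This bound is best possible, and in
particular the group cannot always be virtually free. We also show that
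every ring of stable elements, saturated or not, is the image of
restriction from a finite group.\par}
\bigskip

Fix a finite $p$-group $P$, and write $H^*(\,\cdot\,)$ for cohomology
with coefficients in $\fp$. Suppose that $\C$ is a category of subgroups
of $P$ and injective homomorphisms, which contains $P$ and the inclusion
into $P$ of each of its objects. Its ring of stable elements is
$$I(P,\C)=\lim_{Q\in\C}H^*(Q)\subseteq H^*(P).$$
The main theorem of Leary, Schuster and Yagita [14] provides a finitely
generated virtually free group $\Gamma$ containing $P$, such that
$\Res^\Gamma_P$ has image $I(P,\C)$ and has a kernel whose square is
zero. We ask whether the kernel can be made to vanish, and at what cost
to the group. Some hypothesis on $\C$ is needed since, as noted in [14],
the rings $I(P,\C)$ include Dickson algebras that are not the cohomology
of any space.

Our hypothesis will be that $\C$ is a saturated fusion system $\F$; see
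[5] for the definitions. A subgroup $Q\leq P$ is {\it centric\/} if each
$\F$-conjugate of $Q$ contains its centralizer in $P$, and {\it
radical\/} if $\Out_\F(Q)$ has no non-trivial normal $p$-subgroup. Let
$\ell(\F)$ be the largest $n$ for which there is a chain
$Q_0<\cdots<Q_n$ of centric radical subgroups. A group $\Gamma$
containing $P$ {\it realises\/} $\F$ if every finite $p$-subgroup of
$\Gamma$ is conjugate into $P$, and the morphisms of $\F$ are precisely
the maps induced by conjugation in $\Gamma$.

Leary-Stancu [15] and Robinson [21] constructed virtually free groups
that realise $\F$. Libman and Seeliger [17] showed that $I(P,\F)$ is a
retract of the cohomology of a version of Robinson's group, but
G\"undo\u{g}an and Yal\c{c}\i n [9] showed that for both constructions
the kernel can be non-zero. The possibility of a group that realises
$\F$ and has exactly the right cohomology is raised by Seeliger in [24].
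The Kan-Thurston theorem [11], applied to the classifying space of $\F$,
does give a group with the right cohomology, but this group need not
contain $P$ or satisfy any finiteness condition. We shall prove the
following.

\proclaim Theorem 1. For each saturated fusion system $\F$ on $P$ there
is a discrete group $\Gamma$ containing $P$ with these properties:
\item{a)} $\Res^\Gamma_P$ is an isomorphism from $H^*(\Gamma)$ onto
$I(P,\F)$;
\item{b)} $\Gamma$ realises $\F$;
\item{c)} $\Gamma$ acts properly and cocompactly on a CAT(0) cube complex
of dimension at most $\ell(\F)$;
\item{d)} some subgroup of finite index in $\Gamma$ is the fundamental
group of a finite special cube complex.

By d) and [10], $\Gamma$ is virtually torsion-free, residually finite and
linear over $\Z$. If $\ell(\F)\leq1$ then $\Gamma$ is virtually free. One
would like it to be virtually free in every case, as in [14]. This is
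impossible, and in fact the bound in c) is attained in every dimension.

\proclaim Theorem 2. For $p=7$ and each $n\geq1$ there is a saturated
fusion system $\F$ with $\ell(\F)=n$ having the following property. If
$\Gamma$ is any group satisfying a) and b), then every contractible
$\Gamma$-CW-complex with finite stabilizers has dimension at least $n$.
In particular, for $n\geq2$ no such group is virtually free.

If one is interested only in the image of restriction, then the theorem
of [14] can be improved in the opposite direction, with no hypothesis on
$\C$. This may be compared with Park's theorem [19] that every fusion
system on $P$ is induced by some finite group containing $P$.

\proclaim Theorem 3. For every $\C$ there is a finite group $G$
containing $P$ such that the image of $\Res^G_P$ is $I(P,\C)$. If $\C$ is
a saturated fusion system, then $G$ may be chosen so that the surjection
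$H^*(G)\to I(P,\C)$ splits as a map of algebras over the Steenrod algebra.

\noindent{\it Proof of Theorem 3, assuming Theorem 1.\/}
Take $\Gamma$ from [14] in general, and from Theorem~1 in the saturated
case. Either group satisfies d). Such groups are good in the sense of
Serre [23], so $H^*(\Gamma)$ is the direct limit of the rings
$H^*(\Gamma/N)$, for $N$ normal of finite index. By residual finiteness we
may consider only those $N$ with $N\cap P=1$. The Evens-Venkov theorem
shows that $H^*(P)$, and hence $I(P,\C)$, is a finite module for the
finitely generated algebra $H^*(\Gamma/N)$. So $I(P,\C)$ is a finitely
presented algebra. For small enough $N$ each of its generators is the
restriction of a class in $H^*(\Gamma/N)$, and we put $G=\Gamma/N$.

In the saturated case $I(P,\C)$ is itself the direct limit. After
shrinking $N$ again, the lifted generators therefore satisfy the finitely
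many defining relations, and also the finitely many relations that give
the Steenrod operations on the generators. This defines the splitting.\qed

Theorem~1 will be deduced from a Kan-Thurston theorem for finite
categories that retains their automorphism groups.

\proclaim Theorem 4. Let $\L$ be a finite connected category in which
every morphism is both monic and epic, and in which each composable
sequence of non-invertible morphisms has at most $\ell$ terms. There is a
group $\Gamma$ satisfying d) and acting properly and cocompactly on a
CAT(0) cube complex of dimension at most $\ell$, together with an integral
homology equivalence $B\Gamma\to|\L|$. For each object $x$ there is an
embedding of $\Aut(x)$ in $\Gamma$ such that
$B\Aut(x)\to B\Gamma\to|\L|$ is homotopic to the inclusion.

\noindent{\it Proof of Theorem 1, assuming Theorem 4.\/}
By Chermak's theorem [7], $\F$ has a centric linking system. Let $\L$ be
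its full subcategory on the centric radical subgroups. By [3], Section~3,
every morphism of $\L$ is monic and epic, and $|\L|$ is homotopy
equivalent to the nerve of the whole linking system. The group $P$ is a
subgroup of $\Aut_\L(P)$, every object maps to $P$, and morphisms between
subgroups of equal order are invertible. So Theorem~4 applies with
$\ell=\ell(\F)$, and gives a group $\Gamma\geq P$ satisfying c) and d). The
map $BP\to|\L|$ induces an isomorphism $H^*(|\L|)\cong I(P,\F)$ by [5],
Theorem~5.8, which proves a).

For b) we use two descriptions of maps from $BR$, where $R$ is a finite
$p$-group. By [5], Theorem~4.4 and Corollary~4.5, every map
$BR\to|\L|^\wedge_p$ is homotopic to one induced by a homomorphism
$\rho\colon R\to P$, and $\rho,\rho'$ induce homotopic maps if and only if
$\rho'=\phi\rho$ for some isomorphism $\phi\colon\rho(R)\to\rho'(R)$ in
$\F$. On the other hand, suppose that a group $\Gamma$ acts cocompactly,
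with finite stabilizers, on a complex in which the fixed set of each
finite $p$-subgroup is $\fp$-acyclic. Then by [4], Section~3, two
homomorphisms $R\to\Gamma$ induce homotopic maps $BR\to B\Gamma^\wedge_p$
if and only if they are conjugate. This applies to our group, by c).
Since $B\Gamma^\wedge_p\simeq|\L|^\wedge_p$ compatibly with the maps from
$BP$, every homomorphism $R\to\Gamma$ is conjugate to one with image in
$P$, and an injection $Q\to P$ is conjugate to the inclusion exactly when
it lies in $\F$.\qed

The proof of Theorem~4 has two stages. The first replaces $|\L|$ by the
Borel construction $X_{hG}$ of a finite complex with a finite group
action, and the second makes $X$ aspherical. In [14] finite quotients come
from the fact that free $H$-sets of equal size are isomorphic. We need a
higher-dimensional form of this fact. For a finite group $H$, let
$W_r=H\wr\Sigma_r$ be the automorphism group of a free $H$-set of rank
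$r$, and let $d_N\colon W_r\to W_{rN}$ be given by taking $N$ disjoint
copies. (Wreath products are used to remove obstructions in a similar
spirit by Castellana and Libman [6].) Unless a field is mentioned,
`acyclic' refers to integral homology.

\proclaim Lemma 5. Let $B$ be a finite simplicial complex of dimension at
most $n$, and let $f\colon B\to BW_r$ be a map. Then $B$ is a full
subcomplex of a finite acyclic simplicial complex $A$, of dimension at
most $n+1$, such that $Bd_N\circ f$ extends over $A$ for some $N$.

\noindent{\it Proof.\/}
If $n=0$ take a cone, so suppose that $n\geq1$. Let $W_\infty$ be the union
of the groups $W_{r\cdot j!}$ along the maps $d_{j+1}$. We claim that
$W_\infty$ is acyclic. Let $q$ be a prime, and suppose that
$\theta\colon W_s\to W_{s'}$ induces zero on $H_i(\,\cdot\,;{\bf F}_q)$ for
$0<i<k$. The map $d_N\theta$ factors as
$W_s\to(W_{s'})^N\to W_{s'N}$. By the K\"unneth theorem the first map sends
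$x\in H_k(W_s;{\bf F}_q)$ to the sum of the $N$ classes
$1\otimes\cdots\otimes\theta_*x\otimes\cdots\otimes1$. The $N$ factors are
conjugate in $W_{s'N}$, so $d_N\theta$ kills $x$ if $q$ divides $N$. By
induction on $k$, the reduced mod-$q$ homology of $W_\infty$ vanishes. This
holds for all $q$ and $W_\infty$ is locally finite, so the claim follows.

For $s\geq5$ the normal closure in $W_s$ of the alternating group is
perfect. The quotient by it is abelian, since the $s$ copies of $H$ become
identified there. So the commutator subgroup $W'_s$ is perfect. Since
$W_\infty$ is perfect it is the union of these subgroups. The telescope of
the plus constructions $(BW'_s)^+$ is thus simply connected and acyclic,
and hence contractible. As $B$ is compact, for large $s=rN$ the map
$Bd_N\circ f$ lands in $BW'_s$ and becomes null-homotopic in $(BW'_s)^+$.
It therefore lifts to the homotopy fibre $\Phi$ of $BW'_s\to(BW'_s)^+$.

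The space $\Phi$ is acyclic and its homotopy groups are finite, so by [27]
we may take it to be a CW-complex with finite skeleta. The lift may be
deformed into the $n$-skeleton $\Phi^n$. The only reduced homology of
$\Phi^n$ is the finitely generated free abelian group $H_n(\Phi^n)$, which
is generated by the attaching maps of the $(n+1)$-cells of $\Phi$. So it has
a basis represented by maps $S^n\to\Phi^n$ that are null-homotopic in
$\Phi$. Attach $(n+1)$-cells along these maps to the mapping cylinder of
$B\to\Phi^n$. The result is a finite acyclic complex of dimension at most
$n+1$ over which $Bd_N\circ f$ extends. By simplicial approximation of its
attaching maps we may replace it, relative to $B$, by a simplicial complex.
Subdividing away from $B$ makes $B$ full.\qed

\proclaim Proposition 6. For $\L$ as in Theorem~4 there are a finite group
$G$, a finite simplicial $G$-complex $X$ of dimension at most $\ell$, and a
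homology equivalence $X_{hG}\to|\L|$. For each object $x$, the group
$\Aut(x)$ embeds in the stabilizer of a vertex so that
$B\Aut(x)\to X_{hG}\to|\L|$ is homotopic to the inclusion.

\noindent{\it Proof.\/}
We begin by subdividing $\L$, as in Libman's normalizer decomposition [16].
A {\it chain of length\/} $n$ is a diagram $c=(x_0\to\cdots\to x_n)$ of
non-invertible morphisms. Composites of such morphisms are non-invertible,
and every endomorphism in $\L$ is invertible, so the $x_i$ are pairwise
non-isomorphic. A {\it face\/} of $c$ is a chain obtained by omitting some
terms. Let $\S$ have as objects one chain from each isomorphism class, a
morphism $c\to c'$ being an isomorphism from a face of $c$ to $c'$. Write
$c\geq c'$ if there is such a morphism, and let $K$ be the resulting finite
poset. For $c\geq c'\geq c''$ we have:

\item{(i)} $\Aut(c')$ acts freely and transitively on $\Hom(c,c')$.
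Consequently, composition with any morphism $c\to c'$ is a bijection
$\Hom(c',c'')\to\Hom(c,c'')$.
\item{(ii)} $\Aut(c)$ acts freely on $\Hom(c,c')$.

\noindent
Here (i) holds because distinct faces of $c$ are not isomorphic, and (ii)
holds because, morphisms being monic and epic, an automorphism of a chain
is determined by any one of its components.

Let $\lambda\colon\S\to\L$ be the functor $c\mapsto x_0$. Since morphisms
are epic, $x\downarrow\L$ is equivalent to a poset with a least element,
and $x\downarrow\lambda$ is equivalent to the barycentric subdivision of
this poset. So $|\lambda|$ is a homotopy equivalence by Quillen's
Theorem~A [20].

We identify a simplicial complex with its poset of simplices, viewed as a
category with arrows from larger to smaller. Given a finite simplicial
complex $Z$ and an order-preserving map $t\colon Z\to K$, let $\S_Z$ be the
category whose objects are the simplices of $Z$, with
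$\Hom(z,z')=\Hom_\S(tz,tz')$ if $z\geq z'$, and with no other morphisms. Let
$Z_{\leq c}$ and $Z_{<c}$ be the subcomplexes on which $t\leq c$ and $t<c$.
We shall construct $Z$, $t$ and a functor $\rho$ from $\S_Z$ to a symmetric
group $\Sigma_m$ such that:

\item{(1)} each $Z_{\leq c}$ is acyclic, of dimension at most the length
of $c$;
\item{(2)} each group $\Aut(z)$ acts freely on $\{1,\ldots,m\}$ via $\rho$.

Start with $Z$ empty and with $m$ a multiple of the orders of all the
groups $\Aut(c)$. Treat the elements $c$ of $K$ one at a time, each after
all smaller ones, and put $H=\Aut(c)$. If $c$ has length zero, add an
isolated vertex lying over $c$, and let $\rho$ give any free action of $H$.

Otherwise put $B=Z_{<c}$, whose dimension is less than the length of $c$.
Choose a morphism $u_z\colon c\to tz$ for each $z\in B$. By (i), for
$h\in H$ and $z\geq z'$ in $B$ there is a unique morphism
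$\iota(h,z\geq z')\colon z\to z'$ with
$$\iota(h,z\geq z')\,u_z=u_{z'}\,h.$$
Then $\iota$ is a functor $H\times B\to\S_Z$, and by (ii) it is injective
on each copy of $H$. So $\rho\iota$ may be viewed as a functor from $B$ to
the groupoid $\G_m$ whose objects are the free actions of $H$ on
$\{1,\ldots,m\}$ and whose morphisms are the equivariant permutations. This
groupoid is connected, and $|\G_m|\simeq BW_{m/|H|}$.

Now apply Lemma~5. After $m$ is replaced by $mN$, and $\rho$ by the sum of
$N$ copies of itself, the map $|B|\to|\G_m|$ extends over an acyclic
complex $A$ of dimension at most the length of $c$. Passing to fundamental
groupoids, we obtain a functor $A\to\G_m$ extending the given one. In other
words, $\rho\iota$ extends to a functor $\rho'\colon H\times A\to\Sigma_m$
for which each copy of $H$ acts freely. Replace $Z$ by $Z\cup_BA$, with
$t=c$ on the new simplices. A morphism from a new simplex $a$ is either an
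element $h\in H$, with target a new simplex $a'$, or is uniquely of the form
$gu_z$, with target $z\in B$ and with $g\in\Aut(z)$. Define
$$\rho(h\colon a\to a')=\rho'(h,a\geq a'),\qquad
\rho(gu_z\colon a\to z)=\rho(g)\,\rho'(1,a\geq z).$$
This respects composition, because $\rho'$ is a functor extending
$\rho\iota$ and because
$u_zh=\iota(h,z\geq z)u_z$ and $u_{z'}=\iota(1,z\geq z')u_z$. Conditions
(1) and (2) continue to hold, so the construction is complete.

By (i), the comma category $c\downarrow t$ of the functor
$t\colon\S_Z\to\S$ is equivalent to $Z_{\leq c}$. So (1) and the
homological form of Theorem~A show that $|\S_Z|\to|\S|\to|\L|$ is a homology
equivalence.

Finally put $G=\Sigma_m$. Let $\widetilde\S$ have as objects the pairs
$(z,g)\in Z\times G$, the morphisms $(z,g)\to(z',g')$ being those
$v\colon z\to z'$ with $g=g'\rho(v)$. The group $G$ acts freely on
$\widetilde\S$ with quotient $\S_Z$. By (i) and (2) the functor $\rho$ is
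faithful, so $\widetilde\S$ is a preordered set. Let $X$ be the order
complex of the associated poset; then $\dim X\leq\dim Z\leq\ell$. The map
$|\widetilde\S|\to X$ is a $G$-map and a homotopy equivalence, so
$X_{hG}\simeq|\S_Z|$. If $z$ is the vertex of $Z$ lying over the chain of
length zero isomorphic to $x$, then the class of $(z,1)$ is a vertex of $X$
with stabilizer $\rho(\Aut(z))\cong\Aut(x)$. It has the required
property.\qed

For the second stage we need some facts about cube complexes. A map of
non-positively curved cube complexes is a {\it local isometry\/} if it
embeds each vertex link as a full subcomplex. A complex is {\it directly
special\/} if its hyperplanes are two-sided, none self-intersects or
self-osculates, and no two inter-osculate. Directly special complexes are
special, and a complex with a local isometry to a virtually special complex
is virtually special [10]. We shall use the following result of Shepherd
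([25], Corollary~4.8, restated in [26], Proposition~2.17).

\proclaim Theorem 7. Given finitely many local isometries $Y_i\to U$ of
finite connected virtually special cube complexes, there is a finite
directly special cover $\widehat U$ of $U$ in which every elevation
$\widehat Y$ of each $Y_i$ is embedded and has the following property: if a
hyperplane crosses $\widehat Y$, then each edge dual to it that meets
$\widehat Y$ lies in $\widehat Y$.

The construction in the next proof is modelled on those of
Baumslag-Dyer-Heller [2] and Maunder [18], and on Leary's CAT(0) version
[13]. The main additional conclusion is virtual specialness.

\proclaim Proposition 8. Let a finite group $G$ act on a finite simplicial
complex $X$. There are a finite virtually special cube complex $T$ with a
cubical $G$-action and with $\dim T\leq\dim X$, and a $G$-map
$\tau\colon T\to X$ that is a homology equivalence, such that each vertex
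of $X$ has just one preimage.

\noindent{\it Proof.\/}
Let $F_0$ be the 2-complex of the presentation
$$\langle\,a_i\ (i\in\Z/13)\mid
a_ia_{i+1}a_{i+4}^{-1}a_{i+1}^{-1}a_{i+4}\ (i\in\Z/13)\,\rangle,$$
which is a variant of one listed in [13]. The matrix of exponent sums is
the identity, so $F_0$ is acyclic. Write $a_i^+$ and $a_i^-$ for the initial
and terminal ends of $a_i$. The edges of the vertex link are
$$\{a_i^-,a_{i+1}^+\},\quad\{a_i^-,a_{i+3}^\pm\},\quad
\{a_i^+,a_{i+3}^+\},\quad\{a_i^+,a_{i+4}^-\}.$$
There are no loops or multiple edges. In a triangle the indices would differ
by 1, 3 and 4, so it would contain some edge $\{a_i^+,a_{i+4}^-\}$ together
with $\{a_i^-,a_{i+1}^+\}$ or $\{a_{i+3}^-,a_{i+4}^+\}$. These edges are
disjoint, so the link has girth at least four. Making each 2-cell a regular
right-angled hyperbolic pentagon shows that $\pi_1(F_0)$ is hyperbolic.
Dividing each pentagon into five squares makes $F_0$ a non-positively curved
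square complex, which is virtually special by Agol's theorem [1].

Let $F$ be $F_0$ with one more edge, joining the original vertex to a new
vertex $o$. Let $J$ be a path of four edges, with ends $b_0$ and $b_1$. Let
$j\colon J\to F$ run from $o$ along the new edge, around $a_0$, and back to
$o$. This is a local isometry, and $j^{-1}(o)=\{b_0,b_1\}$.

By induction we construct finite non-positively curved cube complexes $T_n$
and $U_n$ with $G$-action, an equivariant local isometry
$f_n\colon T_n\to U_n$, and a $G$-map $\tau$ from $T_n$ to the $n$-skeleton
$X^n$, such that:

\item{(1)} $\dim T_n\leq n$ and $\dim U_n\leq n+1$;
\item{(2)} for each subcomplex $L$ of $X^n$, the preimage $\tau^{-1}(L)$ is
a locally convex subcomplex, and $\tau^{-1}(L)\to L$ is a homology
equivalence;
\item{(3)} $U_n$ is acyclic and virtually special.

\noindent
Let $T_0=X^0$ and let $U_0$ be a point. For each $(n+1)$-simplex $\sigma$
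of $X$, put $Y_\sigma=\tau^{-1}(\partial\sigma)$ and let $U_\sigma$ be a
copy of $U_n$. Define
$$U_{n+1}=U_n\cup\bigcup_\sigma(Y_\sigma\times F),\qquad
T_{n+1}=T_n\cup\bigcup_\sigma\bigl((Y_\sigma\times J)\cup U_\sigma\bigr).$$
Here $(y,o)$ is identified with $f_n(y)\in U_n$, while $(y,b_0)$ is
identified with $y\in T_n$ and $(y,b_1)$ with $f_n(y)\in U_\sigma$. The
group $G$ acts on both complexes, trivially on the factors $F$ and $J$. Let
$f_{n+1}$ be $f_n$ on $T_n$, be $1\times j$ on $Y_\sigma\times J$, and be
the identity map $U_\sigma\to U_n$ on $U_\sigma$. Extend $\tau$ by mapping
the product of $Y_\sigma$ with the first edge of $J$ radially onto
$\sigma$, and the rest of $(Y_\sigma\times J)\cup U_\sigma$ to the
barycentre. Condition (1) is clear.

The link in $U_{n+1}$ of a vertex $w$ of $U_n$ is obtained from its link in
$U_n$ by adding, for each pair $(\sigma,y)$ with $y\in Y_\sigma$ and
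$f_n(y)=w$, a cone on the image of the link of $y$ in $Y_\sigma$. These
images are full subcomplexes, so the new link is a flag complex. The link in
$T_{n+1}$ of a vertex $y$ of $T_n$ is likewise its old link together with a
cone for each $\sigma$ with $y\in Y_\sigma$. The link of a vertex $w$ of
$U_\sigma$ is its old link together with a cone for each $y\in Y_\sigma$
over $w$. In both cases $f_{n+1}$ embeds the link as a full subcomplex. At
all other vertices the complexes and the map are locally products. So both
complexes are non-positively curved and $f_{n+1}$ is a local isometry. The
same description of links shows that each $\tau^{-1}(L)$ is locally convex.

The piece $(Y_\sigma\times J)\cup U_\sigma$ is a mapping cylinder with
acyclic target. So $\tau$ identifies its homology relative to $Y_\sigma$
with $H_*(\sigma,\partial\sigma)$, and (2) follows. The complex $U_{n+1}$ is
acyclic because $H_*(Y_\sigma\times F,Y_\sigma\times\{o\})=0$.

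It remains to show that $U_{n+1}$ is virtually special. Choose
$\widehat U\to U_n$ by applying Theorem~7 to the components of all the
$Y_\sigma$, and let $\widehat F$ be a finite directly special cover of $F$.
Pull back $\widehat U\times\widehat F$ along the evident map
$U_{n+1}\to U_n\times F$. The resulting finite cover $V$ consists of one
copy of $\widehat U$ for each lift of $o$, joined by blocks
$\widehat Y\times\widehat F$, one for each elevation $\widehat Y$. Call an
edge of $V$, or its hyperplane, horizontal if the edge projects to an edge
of $\widehat U$, and vertical otherwise.

At each vertex of $V$, distinct horizontal edges have distinct images in
$\widehat U$, and they span a square if and only if their images do. So any
forbidden configuration of horizontal hyperplanes would project to one in
$\widehat U$. A vertical hyperplane has the form $\widehat Y\times h$ and
lies in a single block. Since $\widehat Y$ is embedded, any forbidden
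configuration of vertical hyperplanes would project to one in $\widehat F$.
Lastly, suppose that a horizontal hyperplane crosses $\widehat Y\times h$,
and that edges $e$ and $e'$ dual to these two share a vertex. The image of
$e$ in $\widehat U$ meets $\widehat Y$ and is dual to a hyperplane that
crosses $\widehat Y$, so it lies in $\widehat Y$. Hence $e$ lies in the
block, and spans a square with $e'$. Thus $V$ is directly special, proving
(3).

Now take $T=T_n$ for $n=\dim X$. It is virtually special because $f_n$ is a
local isometry.\qed

\noindent{\it Proof of Theorem 4.\/}
Take $G$ and $X$ from Proposition~6. Since $X_{hG}$ is connected, we may
replace $X$ by a component and $G$ by the stabilizer of that component. Take
$T$ from Proposition~8 and put $\Gamma=\pi_1(T_{hG})$. This group contains
$\pi_1(T)$ with quotient $G$, and acts properly and cocompactly on the
universal cover of $T$, a CAT(0) cube complex of dimension at most $\ell$.
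The space $T_{hG}$ is aspherical, and $T_{hG}\to X_{hG}\to|\L|$ is a
homology equivalence. A subgroup of $G$ that fixes a vertex of $X$ also
fixes its preimage in $T$, and so lifts to $\Gamma$. This gives the
embeddings of the groups $\Aut(x)$.\qed

We turn to Theorem~2. Suppose that $\Gamma$ satisfies a) and b) for some
fusion system $\F$, not necessarily saturated, and that $X$ is a
finite-dimensional contractible $\Gamma$-CW-complex with finite stabilizers.
For $Q\leq P$ put
$$Y(Q)=X^Q/C_\Gamma(Q).$$
By b), $Y$ is a contravariant functor on $\F$.

\proclaim Lemma 9. Let $E$ be an elementary abelian centric subgroup, and
suppose that $E$ is normal in $Q\leq P$. Then $Y(Q)$ is $\fp$-acyclic, and
the map $Y(Q)\to Y(E)$ is an isomorphism onto the fixed subcomplex $Y(E)^Q$.

\noindent{\it Proof.\/}
We use Lannes' functor $T_E$ [12]. It is exact and commutes with direct sums
and suspension, and for a finite group $H$ it satisfies
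$$T_EH^*(H)\cong\prod_\rho H^*(C_H(\rho)),$$
where $\rho$ runs over the conjugacy classes of homomorphisms $E\to H$. The
same formula holds for $\Gamma$. This is well known for cocompact actions
(see [4]), and the usual argument extends as follows. For a proper
$\Gamma$-complex $X'$ there is a natural map
$$T_EH^*_\Gamma(X')\longrightarrow
H^*_\Gamma\Bigl(\coprod_{\rho\colon E\to\Gamma}(X')^{\rho(E)}\Bigr),$$
which is an isomorphism when $X'$ is one orbit. By b) and the stable element
theorem, the cohomology rings of the finite subgroups of $\Gamma$ fall into
finitely many isomorphism classes. They and their images under $T_E$ are of
finite type, so $T_E$ commutes with arbitrary products of them. Hence the
map is an isomorphism for any disjoint union of orbits, and by induction on
skeleta for $X$. Each $X^{\rho(E)}$ is $\fp$-acyclic by Smith theory, and
the formula follows.

Apply $T_E$ to the isomorphism $H^*(\Gamma)\cong\lim_\F H^*(R)$, in which
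the limit is finite, and take the factor corresponding to the inclusion of
$E$. This identifies $H^*(C_\Gamma(E))$ with the limit of the rings
$H^*(C_R(\rho))$, over the morphisms $\rho\colon E\to R$ of $\F$. As $E$ is
centric, $C_R(\rho)=\rho(E)$ in every case. So restriction
$H^*(C_\Gamma(E))\to H^*(E)$ is an isomorphism.

In degree one this shows that $C_\Gamma(E)=E\times\Theta$, where $\Theta$ is
the intersection of the kernels of all homomorphisms to $\fp$. By the
K\"unneth theorem $\Theta$ is $\fp$-acyclic, and by b) it has no element of
order $p$, since $E$ is centric. Thus $\Theta$ acts on the $\fp$-acyclic
complex $X^E$ with stabilizers of order prime to $p$, and so
$Y(E)=X^E/\Theta$ is $\fp$-acyclic. By Smith theory so is $Y(E)^Q$.

The group $Q$ normalizes $\Theta$. Let $y$ be a cell of $Y(E)^Q$, and
$\tilde y$ a lift to $X^E$. The stabilizer of $\tilde y$ in $\Theta Q$ maps
onto $Q$, with kernel of order prime to $p$. Its Sylow $p$-subgroups
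therefore determine one $\Theta$-conjugacy class of complements to $\Theta$.
This class is independent of the lift, and is unchanged on passing to a cell
that meets the closure of $y$. Since $Y(E)^Q$ is connected and $X^Q$ is
non-empty, it is always the class of $Q$. So $y$ has a lift fixed by $Q$.
If $\tilde y$ and $\theta\tilde y$ are two such lifts, then by Sylow's
theorem we may alter $\theta\in\Theta$ by an element of $\Theta$ fixing
$\tilde y$ so that it normalizes $Q$. It then centralizes $Q$, because
$\Theta\cap Q=1$. Hence $Y(Q)\to Y(E)^Q$ is bijective.\qed

\noindent{\it Proof of Theorem 2.\/}
Let $S$ be the extraspecial group of order $7^3$ and exponent 7. Let
$V_1,\ldots,V_8$ be its subgroups of order $7^2$, which are normal,
elementary abelian and self-centralizing. Ruiz and Viruel [22] showed that
there is a saturated fusion system $\E$ on $S$ in which $\Aut_\E(V_i)$
contains $SL(V_i)$ for every $i$, and that no finite group with Sylow
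subgroup $S$ induces such a system. Let $\F$ be the product $\E^n$ on
$P=S^n$, which is saturated ([5], Lemma~1.5). Let $\O$ be the full
subcategory of $\E$ on $S,V_1,\ldots,V_8$, and view $\O^n$ as a full
subcategory of $\F$.

Let $Q$ be centric and radical in $\F$, and let $\widehat Q$ be the product
of its $n$ projections. Every $\F$-automorphism of $Q$ extends to
$\widehat Q$, so $\Out_{\widehat Q}(Q)$ is a normal $p$-subgroup of
$\Out_\F(Q)$ and is trivial. Hence $N_{\widehat Q}(Q)=Q$, and so
$Q=\widehat Q$. Being centric, $Q$ is then an object of $\O^n$. Thus
$\ell(\F)\leq n$, and equality will follow from Theorem~1 once the lower
bound is proved.

Take $\Gamma$, $X$ and $Y$ as above, and let $d=\dim X$. Lemma~9 shows that
$Y(Q)$ is $\fp$-acyclic for each object $Q$ of $\O^n$, and that each
morphism of $\O^n$ induces an injection. It also shows that, for $Q'$ in
$\O^{n-1}$, the complex $Y(S\times Q')$ is the subcomplex of
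$Y(V_i\times Q')$ fixed by $R_i=\Aut_S(V_i)$. The conjugates of $R_i$ in
$SL(V_i)$ generate $SL(V_i)$.

Fix $k$ with $1\leq k\leq n$, and write the objects of $\O^n$ as
$Q\times Q'$, where $Q$ is the $k$th factor. Let $J_k(Q)$ be the set of all
cells of all the complexes $Y(Q\times Q')$, modulo the equivalence relation
generated by the maps induced by morphisms in the variable $Q'$. These maps
are injective and commute with $\Aut_\E(Q)$, so equivalent cells have the
same stabilizer in $\Aut_\E(Q)$. It follows that $J_k(S)\to J_k(V_i)$ is
injective, and that its image consists of the classes of $R_i$-fixed cells.
Augmentation gives an exact sequence of contravariant functors on $\O$,
$$0\to M_k\to\fp[J_k]\to\fp\to0.\eqno(*)$$

We claim that $(*)$ does not split. A splitting would give a non-zero
element of $\fp[J_k(S)]$ whose image in $\fp[J_k(V_i)]$ is
$SL(V_i)$-invariant for each $i$. Choose a class in its support, and
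represent it by a cell $y$ of $Y(S\times E')$, where $E'$ is an elementary
abelian object of $\O^{n-1}$. By invariance of the support, every
$SL(V_i)$-translate of $y$ in $Y(V_i\times E')$ is fixed by $R_i$. So $y$ is
fixed by every conjugate of $R_i$, and hence by $SL(V_i)$.

Let $H$ be the stabilizer in $\Gamma$ of a lift of $y$ to
$X^{S\times E'}$. This is a finite group containing $S\times E'$, and by the
definition of $Y$ it induces all of $SL(V_i)\times1$ on $V_i\times E'$. So
$C_H(E')/E'$ contains $S$, and induces $SL(V_i)$ on $V_i$ for every $i$.
Each $\F$-conjugate of $E'$ has centralizer of order $|S||E'|$ in $P$, so by
b) the group $S$ is a Sylow subgroup of $C_H(E')/E'$. This contradicts [22],
and proves the claim.

The rest is an argument of Lusternik-Schnirelmann type. We work in the
derived category of contravariant functors from $\O^n$ to $\fp$-vector
spaces, with the objectwise tensor product. Pulling $(*)$ back along the
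$k$th projection gives a morphism $\xi_k\colon\fp\to M_k[1]$. The product
$\xi_1\otimes\cdots\otimes\xi_n$ is the external product of $n$ non-zero
classes in the groups $\Ext^1_\O(\fp,M_k)$. The constant functor on $\O$ has
a resolution by finite-dimensional projectives, so the K\"unneth theorem
applies and this product is non-zero.

Let $C_*$ be the cellular chain complex of $Y$ over $\fp$. It lies in
degrees $0,\ldots,d$, and is isomorphic to $\fp$ in the derived category.
The tensor product of $(*)$ with any $C_j$ splits, by the map sending a cell
$y$ to $[y]\otimes y$. So $\xi_k\otimes C_j=0$ for all $j$ and $k$. Now
suppose that $A\to B\to C$ is an exact triangle, and that
$\xi\colon\fp\to M$ and $\eta\colon\fp\to M'$ satisfy $\xi\otimes A=0$ and
$\eta\otimes C=0$. Then $\eta\otimes B$ factors through $M'\otimes A$, and
hence $\xi\otimes\eta\otimes B=0$. If $d<n$, induction over the skeleta of
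$Y$ therefore gives
$\xi_1\otimes\cdots\otimes\xi_{d+1}\otimes C_*=0$. This says that
$\xi_1\otimes\cdots\otimes\xi_{d+1}=0$, a contradiction. So $d\geq n$.

The last assertion holds because a virtually free group acts on a tree with
finite stabilizers ([8], IV.1.6).\qed

\bigskip
\noindent{\bf Remarks.}
1) Saturation cannot be omitted from Theorem~1, even when the ring is the
cohomology of a space. Let $P$ be elementary abelian, and let $\F$ be
generated by a subgroup $H$ of $\Aut(P)$, so that $I(P,\F)=H^*(P)^H$. Then a
group satisfying a) and b) and acting with finite stabilizers on a
finite-dimensional contractible complex exists if and only if $p$ does not
divide $|H|$. Indeed, by Lemma~9 and Smith theory an element of order $p$ in
$H$ would fix a cell of $Y(P)$, giving a finite subgroup of $\Gamma$ that
contains $P$ with index divisible by $p$. In the other direction one takes
the semidirect product of $P$ and $H$. This excludes, for example, the rank
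two Dickson algebra $H^*(BSO(3);{\bf F}_2)$.

\medskip\noindent
2) On the other hand, saturation is not a necessary condition. Let $p=3$,
$P=C_3\times C_3$ and $\Gamma=P*_{C_3}\Sigma_3$. The Mayer-Vietoris sequence
shows that $H^*(\Gamma)$ restricts isomorphically onto the stable elements.
The fusion system is not saturated, since the inversion of $C_3$ does not
extend to $P$.

\medskip\noindent
3) For arbitrary $\C$, Theorem~4 gives a combinatorial criterion. There is a
group $\Gamma\geq P$, acting properly and cocompactly on a contractible
simplicial complex, with $\Res^\Gamma_P$ an isomorphism onto $I(P,\C)$, if
and only if there is a category $\L$ as in Theorem~4, with
$P\leq\Aut(x)$ for some $x$, such that $H^*(|\L|)$ restricts isomorphically
onto $I(P,\C)$. For the `only if' part, take a skeleton of the transporter
category for the action on the poset of simplices. Whenever such a group
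exists, it may therefore be chosen to satisfy d).

\medskip\noindent
4) The group in Theorem~1 is good, so its profinite completion also has
cohomology $I(P,\F)$. In Theorem~3, by contrast, $P$ need not be a Sylow
subgroup of $G$, and we do not claim that the kernel of restriction is
nilpotent.

\medskip\noindent
5) Theorem~2 depends, through [22], on the classification of finite simple
groups, and we have proved it only for $p=7$. It bounds the dimension of
proper actions rather than the virtual cohomological dimension. We do not
know whether the group in Theorem~1 can always be chosen to be hyperbolic.

\bigskip
\leftline{\bf References.}
\frenchspacing

\item{[1]} I. Agol, The virtual Haken conjecture, Doc. Math. {\bf 18}
(2013), 1045--1087.

\item{[2]} G. Baumslag, E. Dyer and A. Heller, The topology of discrete
groups, J. Pure Appl. Algebra {\bf 16} (1980), 1--47.

\item{[3]} C. Broto, N. Castellana, J. Grodal, R. Levi and B. Oliver,
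Subgroup families controlling $p$-local finite groups, Proc. London Math.
Soc. {\bf 91} (2005), 325--354.

\item{[4]} C. Broto and N. Kitchloo, Classifying spaces of Kac-Moody groups,
Math. Z. {\bf 240} (2002), 621--649.

\item{[5]} C. Broto, R. Levi and B. Oliver, The homotopy theory of fusion
systems, J. Amer. Math. Soc. {\bf 16} (2003), 779--856.

\item{[6]} N. Castellana and A. Libman, Wreath products and representations
of $p$-local finite groups, Adv. Math. {\bf 221} (2009), 1302--1344.

\item{[7]} A. Chermak, Fusion systems and localities, Acta Math. {\bf 211}
(2013), 47--139.

\item{[8]} W. Dicks and M. J. Dunwoody, Groups acting on graphs, Cambridge
Univ. Press (1989).

\item{[9]} M. S. G\"undo\u{g}an and E. Yal\c{c}\i n, Cohomology of infinite
groups realizing fusion systems, arXiv:1901.00487.

\item{[10]} F. Haglund and D. T. Wise, Special cube complexes, Geom. Funct.
Anal. {\bf 17} (2008), 1551--1620.

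\item{[11]} D. M. Kan and W. P. Thurston, Every connected space has the
homology of a $K(\pi,1)$, Topology {\bf 15} (1976), 253--258.

\item{[12]} J. Lannes, Sur les espaces fonctionnels dont la source est le
classifiant d'un $p$-groupe ab\'elien \'el\'ementaire, Publ. Math. IHES
{\bf 75} (1992), 135--244.

\item{[13]} I. J. Leary, A metric Kan-Thurston theorem, J. Topol. {\bf 6}
(2013), 251--284.

\item{[14]} I. J. Leary, B. Schuster and N. Yagita, On universally stable
elements, arXiv:0711.5014.

\item{[15]} I. J. Leary and R. Stancu, Realising fusion systems, Algebra
Number Theory {\bf 1} (2007), 17--34.

\item{[16]} A. Libman, The normaliser decomposition for $p$-local finite
groups, Algebr. Geom. Topol. {\bf 6} (2006), 1267--1288.

\item{[17]} A. Libman and N. Seeliger, Homology decompositions and groups
inducing fusion systems, arXiv:1103.5856.

\item{[18]} C. R. F. Maunder, A short proof of a theorem of Kan and
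Thurston, Bull. London Math. Soc. {\bf 13} (1981), 325--327.

\item{[19]} S. Park, Realizing fusion systems inside finite groups, Proc.
Amer. Math. Soc. {\bf 144} (2016), 3291--3294.

\item{[20]} D. Quillen, Higher algebraic $K$-theory I, Lecture Notes in
Math. {\bf 341}, Springer (1973), 85--147.

\item{[21]} G. R. Robinson, Amalgams, blocks, weights, fusion systems and
finite simple groups, J. Algebra {\bf 314} (2007), 912--923.

\item{[22]} A. Ruiz and A. Viruel, The classification of $p$-local finite
groups over the extraspecial group of order $p^3$ and exponent $p$, Math. Z.
{\bf 248} (2004), 45--65.

\item{[23]} K. Schreve, The strong Atiyah conjecture for virtually cocompact
special groups, Math. Ann. {\bf 359} (2014), 629--636.

\item{[24]} N. Seeliger, Signalizer functors, existence, and applications to
the fundamental group, arXiv:1105.3403.

\item{[25]} S. Shepherd, Imitator homomorphisms for special cube complexes,
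Trans. Amer. Math. Soc. {\bf 376} (2023), 599--641.

\item{[26]} S. Shepherd, Product separability for special cube complexes,
arXiv:2412.08248.

\item{[27]} C. T. C. Wall, Finiteness conditions for CW-complexes, Ann. of
Math. {\bf 81} (1965), 56--69.

\bye
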